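\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of the local limit theorem for the RCM]{A Short Proof of the Local Limit Theorem for the Random Conductance Model with General Speed Measure}
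\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 60J35; 60F17; 39A12}
\keywords{Random conductance model, local limit theorem, speed measure, Faber--Krahn inequality.}

\begin{abstract}
Andres and Taylor proved a quenched local limit theorem for random walks on $\Z^d$ among stationary ergodic conductances, with a general speed measure, under a moment condition. We give a short proof that uses neither a Harnack inequality nor a H\"older estimate. One level set estimate is applied twice. It first shows that the rescaled heat kernels are locally bounded, so that they converge locally in $L^1$ by compactness and the invariance principle. It then shows that this convergence is uniform. The assumption that the inverse of the speed measure is integrable is not needed, and the annealed local limit theorem follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

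\subsection{The Model}
Let $d\geq 2$ and let $E_d$ be the set of nearest-neighbour edges of $\Z^d$. An \emph{environment} is a family of conductances $\om\in\Omega:=(0,\infty)^{E_d}$. It is drawn from a probability measure $\bP$ on $\Omega$, with expectation $\E$. The shifts are given by $(\tau_z\om)(x,y):=\om(x+z,y+z)$, and we put
\[
\mu^\om(x):=\sum_{y\sim x}\om(x,y),\qquad \nu^\om(x):=\sum_{y\sim x}\om(x,y)^{-1}.
\]
Given a \emph{speed measure} $\theta^\om:\Z^d\to(0,\infty)$, measurable in $\om$, the \emph{random conductance model} (RCM) is the minimal continuous-time Markov chain $X$ with generator
\[
\cL^\om_\theta f(x):=\frac1{\theta^\om(x)}\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big).
\]
Its law when started at $x$ is $P^\om_x$, with expectation $E^\om_x$, and its heat kernel is
\[
p^\om_\theta(t,x,y):=\frac{P^\om_x[X_t=y]}{\theta^\om(y)}.
\]
The heat kernel is symmetric in $x$ and $y$, and $u=p^\om_\theta(\cdot,0,\cdot)$ solves $\partial_tu=\cL^\om_\theta u$. The choices $\theta^\om=\mu^\om$ and $\theta^\om=1$ give the constant speed random walk (CSRW) and the variable speed random walk (VSRW).

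\subsection{Main Results}
We make two assumptions on the environment.

\begin{assumption}\label{ass:erg}
\begin{enumerate}[(i)]
\item $\bP$ is invariant and ergodic under the shifts $(\tau_z)_{z\in\Z^d}$.
\item For $\bP$-a.e.\ $\om$ we have $\theta^\om(x)=\theta^{\tau_x\om}(0)$ for every $x\in\Z^d$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:mom}
For some $p,q,r\in(1,\infty]$ with
\begin{equation}\label{eq:pqr}
\frac1r+\frac1p\,\frac{r-1}{r}+\frac1q<\frac2d
\end{equation}
we have
\[
\E\Big[\Big(\frac{\mu^\om(0)}{\theta^\om(0)}\Big)^{p}\theta^\om(0)\Big]+\E\big[\nu^\om(0)^q\big]+\E\big[\theta^\om(0)^r\big]<\infty .
\]
\end{assumption}

An infinite value of $p$, $q$ or $r$ means that $\mu^\om/\theta^\om$, $\nu^\om$ or $\theta^\om$, respectively, is essentially bounded. Since \eqref{eq:pqr} is strict, any infinite exponent can be replaced by a large finite one. From now on $p,q,r$ are finite.

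The limit is specified by the quenched functional central limit theorem (QFCLT) of Andres, Deuschel and Slowik \cite[Theorem~1.3 and Remark~1.5]{ADS15}. We take it as an input, as do Andres and Taylor \cite{AT21}.

\begin{theorem}[QFCLT \cite{ADS15}]\label{thm:qfclt}
Let Assumption~\ref{ass:erg} hold and let $\E[\theta^\om(0)]<\infty$. Suppose that $\E[\mu^\om(0)^{p_0}]+\E[\nu^\om(0)^q]<\infty$ for some $p_0,q>1$ with $1/p_0+1/q<2/d$. Then there is a deterministic positive definite matrix $\Sigma^2$ such that, for $\bP$-a.e.\ $\om$, the law of $X^{(n)}:=(n^{-1}X_{n^2t})_{t\geq0}$ under $P^\om_0$ converges weakly to that of a Brownian motion with covariance $\Sigma^2$.
\end{theorem}

This theorem applies under Assumptions~\ref{ass:erg} and~\ref{ass:mom}. Indeed, H\"older's inequality for the product $\mu=\big((\mu/\theta)\,\theta^{1/p}\big)\cdot\theta^{1-1/p}$ gives $\E[\mu^\om(0)^{p_0}]<\infty$ with $\frac1{p_0}=\frac1r+\frac1p\frac{r-1}r$. Set
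\[
k_t(x):=\big((2\pi t)^d\det\Sigma^2\big)^{-1/2}\exp\Big(-\frac{x\cdot(\Sigma^2)^{-1}x}{2t}\Big),\qquad a:=\E\big[\theta^\om(0)\big]^{-1}.
\]
Our purpose is to give a short proof of the following result.

\begin{theorem}[Quenched local limit theorem]\label{thm:main}
Under Assumptions~\ref{ass:erg} and~\ref{ass:mom}, for $\bP$-a.e.\ $\om$ and all $K>0$ and $0<T_1\leq T_2$,
\begin{equation}\label{eq:Zn}
Z_n(\om):=\sup_{|x|\leq K}\,\sup_{t\in[T_1,T_2]}\big|n^dp^\om_\theta(n^2t,0,\floor{nx})-a\,k_t(x)\big|\;\xrightarrow[n\to\infty]{}\;0 .
\end{equation}
\end{theorem}

\begin{remark}
(i) Theorem~\ref{thm:main} is \cite[Theorem~1.5]{AT21}, where $\E[\theta^\om(0)^{-1}]<\infty$ is assumed in addition. The CSRW had been treated in \cite{ADS16}, and for that walk the moment condition is essentially optimal \cite[Theorem~5.4]{ADS16}.

(ii) For the VSRW, Bella and Sch\"affner \cite{BS22} allow the wider range $1/p+1/q<2/(d-1)$, $q>d/2$. We do not recover this improvement. Nor do we treat the time-dependent conductances and the interface model studied in \cite{AT21}.
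\end{remark}

The QFCLT alone does not imply a local limit theorem, because of trapping \cite{BBHK08}. The established way to close the gap, going back to \cite{BH09,CH08}, is to prove equicontinuity of the rescaled heat kernels. In \cite{BH09,ADS16} this comes from a parabolic Harnack inequality. The later proofs in \cite{ACS21,AT21,BS22}, and those for long-range models in \cite{AS23,CKW24}, go through a decay of oscillations or a weak Harnack inequality. For instance, \cite{AT21} first proves a maximal inequality by De Giorgi iteration on shrinking cylinders. It then adds a weighted Poincar\'e inequality, an energy estimate for the logarithm of a solution and two lemmas on level sets, and finally iterates the resulting oscillation inequality over scales.

Our proof needs no regularity estimate for solutions, because the continuity of $k$ can take its place. Proposition~\ref{prop:level} says that a solution of the heat equation which is bounded above, and has a given positive value at one point, is positive on a set of definite measure. Since the heat kernel has mass at most one, this gives a local upper bound. The upper bound controls the Dirichlet energy, so compactness turns the weak convergence given by the QFCLT into $L^1$ convergence. Finally, a deviation from $ak$ at one point would, by Proposition~\ref{prop:level} again, produce a deviation on a set of definite measure, and $L^1$ convergence rules this out. The proposition itself needs no cut-off functions and no space-time norms. We subtract a cone from the solution and look at the single time at which the $\ell^2$-norm of the excess is largest.

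The closest precedent for this strategy concerns the corrector. In \cite{ADS15} its sublinearity is proved first in $L^1$ and then upgraded by a maximal inequality. In \cite[Proposition~2]{BS20} the upgrade is made by subtracting constants on small boxes, as we do in Section~\ref{sec:proof}. The energy bound in Lemma~\ref{lem:energy} is standard. In one dimension it yields equicontinuity directly \cite{De13}. Proposition~\ref{prop:level} is a form of De Giorgi's first lemma \cite{DG57}, and it is assembled from known devices. These are Stampacchia's inequality between level sets \cite{St65}, Grigor'yan's use of Faber--Krahn inequalities for the heat equation \cite{Gr91}, and barriers in place of cut-offs as in \cite{CCV11}. Its last step resembles the derivation of volume bounds from Faber--Krahn inequalities \cite{Ca96}. The choice of a point in Corollary~\ref{cor:upper} is a familiar trick from geometric analysis, see e.g.\ \cite{Sc84}. Upper heat kernel bounds for general speed measures were obtained by other methods in \cite{ADS19,ACSY26}.

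Besides Theorem~\ref{thm:qfclt} and basic facts on Markov chains, we use only the Sobolev inequality on $\Z^d$, the spatial ergodic theorem and the compact embedding of $BV$ into $L^1$.

Our constants depend polynomially on the environment, which also gives an annealed result. Put
\begin{equation}\label{eq:eps}
\eps:=\frac r{r-1}\Big(\frac2d-\frac1q-\frac1r\Big)-\frac1p,\qquad \gamma:=\frac2\eps,
\end{equation}
and
\[
F^\om(x):=\Big(1+\frac{\mu^\om(x)}{\theta^\om(x)}\Big)^p\theta^\om(x)+\nu^\om(x)^q+\theta^\om(x)^r .
\]
Condition \eqref{eq:pqr} says exactly that $\eps>0$. Also $\eps<1$, and the moment bound in Assumption~\ref{ass:mom} is equivalent to $\E[F^\om(0)]<\infty$.

\begin{theorem}[Annealed local limit theorem]\label{thm:ann}
Let Assumption~\ref{ass:erg} hold, and suppose that $\E[F^\om(0)^\gamma]<\infty$ for some $p,q,r\in(1,\infty)$ satisfying \eqref{eq:pqr}. Then $\E[Z_n]\to0$ for all $K>0$ and $0<T_1\leq T_2$.
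\end{theorem}

This contains \cite[Theorem~1.7]{AT21}. To see it, take $p=q=r=2d$ and note that $F^\gamma$ is at most a constant times $1+\mu^{2p\gamma}+\theta^{-2(p-1)\gamma}+\nu^{q\gamma}+\theta^{r\gamma}$.

\subsection{Notation}
The letter $c$ stands for positive constants that depend only on $d,p,q,r$ and may vary from line to line. We use the maximum norm $|\cdot|$ on $\R^d$, and $s_*:=s/(s-1)$ is the conjugate exponent of $s$.

We work on the rescaled lattice $\Z^d_n:=n^{-1}\Z^d$. For $x,y\in\Z^d_n$ let $\om_n(x,y):=\om(nx,ny)$ and $\theta_n(x):=\theta^\om(nx)$, and define $\mu_n,\nu_n,F_n$ likewise. A function on $\Z^d_n$ is identified with the function on $\R^d$ that is constant on each cell $x+[0,1/n)^d$. Thus $\|f\|_s^s=n^{-d}\sum_x|f(x)|^s$. Each edge $e$ is given an orientation, and $\nabla f(e)$ is the increment of $f$ along it. We use the measures
\[
\pi_n(S):=n^{-d}\sum_{x\in S}\theta_n(x),\qquad \sigma_n(S):=n^{-d}\sum_{x\in S}\big(\theta_n(x)+\mu_n(x)\big)
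\]
and the forms
\[
\langle f,g\rangle:=\sum_xf(x)g(x)\pi_n(x),\qquad \cE(f,g):=n^{2-d}\sum_e\om_n(e)\nabla f(e)\nabla g(e),
\]
with $\cE(f):=\cE(f,f)$. The generator $\cL_n$ of $X^{(n)}$ satisfies $\langle\cL_nf,g\rangle=-\cE(f,g)$ whenever $g$ has finite support. The rescaled heat kernel
\[
u_n(t,x):=n^dp^\om_\theta(n^2t,0,nx)=\frac{P^\om_0[X^{(n)}_t=x]}{\pi_n(x)},\qquad t\geq0,\ x\in\Z^d_n,
\]
solves $\partial_tu_n=\cL_nu_n$ and satisfies $\langle u_n(t,\cdot),1\rangle\leq1$. Finally, for $R\in\N$ let
\[
\Lambda_n(R):=\{x\in\Z^d_n:|x|\leq R\},\qquad \cA_n(R):=1+n^{-d}\sum_{x\in\Lambda_n(R)}F_n(x).
\]

\subsection{Structure of the Paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:quenched} and Theorem~\ref{thm:ann} in Section~\ref{sec:annealed}.

\section{Quenched Local Limit Theorem}\label{sec:quenched}

Sections~\ref{sec:FK}--\ref{sec:bounds} are deterministic. In them $\om$, $n$ and $R$ are fixed, and we abbreviate $\pi=\pi_n$, $\sigma=\sigma_n$, $\Lambda=\Lambda_n(R)$ and $\cA=\cA_n(R)$.

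\subsection{Faber--Krahn Inequality}\label{sec:FK}
The Sobolev inequality on $\Z^d$ states that for $1\leq\alpha<d$ and finitely supported $f$,
\begin{equation}\label{eq:sob}
\|f\|_{\frac{d\alpha}{d-\alpha}}\leq C(d,\alpha)\Big(n^{-d}\sum_e|n\nabla f(e)|^\alpha\Big)^{1/\alpha}.
\end{equation}
See for example \cite[Theorem~3]{BS20}, and let the box there increase to $\Z^d$. The powers of $n$ on the two sides cancel.

\begin{lemma}\label{lem:FK}
If $S\subseteq\Lambda$ is non-empty and $f$ vanishes outside $S$, then
\[
\langle f,f\rangle\leq c\,\cA^2\,\pi(S)^{1+\eps}\,\frac{\cE(f)}{\sigma(S)} .
\]
\end{lemma}

\begin{proof}
Define $\rho\in(1,\infty)$ by $1/\rho_*=2/d-1/q$, and let $\alpha:=2q/(q+1)\in(1,2)$. Then $d\alpha/(d-\alpha)=2\rho$ and $\alpha/(2-\alpha)=q$. Only edges meeting $S$ contribute to the sum in \eqref{eq:sob}, so H\"older's inequality gives
\[
\|f\|_{2\rho}^2\leq c\,\|\nu_n\one_S\|_q\,\cE(f).
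\]
Let $\beta:=\eps+1/p$. By \eqref{eq:eps} we have $1/\rho_*=\beta+(1-\beta)/r$, and so $\beta\in(0,1)$. Interpolating between $L^1$ and $L^r$, we get
\[
\langle f,f\rangle\leq\|\theta_n\one_S\|_{\rho_*}\|f\|_{2\rho}^2\leq c\,\pi(S)^\beta\,\|\theta_n\one_S\|_r^{1-\beta}\,\|\nu_n\one_S\|_q\,\cE(f)\leq c\,\cA\,\pi(S)^\beta\,\cE(f),
\]
where we used $(1-\beta)/r+1/q=2/d-\beta\leq1$. H\"older's inequality with respect to $\pi$ also gives
\[
\sigma(S)=\sum_{x\in S}\Big(1+\frac{\mu_n(x)}{\theta_n(x)}\Big)\pi(x)\leq\cA\,\pi(S)^{1-1/p}.
\]
The claim is the product of the last two displays.
\end{proof}

\subsection{Level Set Estimate}
The next proposition is the main step. For $t_0\in\R$, $x_0\in\Z^d_n$ and $\delta\in(0,1]$ write
\[
I:=[t_0-\delta,t_0],\qquad B:=B(x_0,\delta):=\{x\in\Z^d_n:|x-x_0|\leq\delta\}.
\]
The cylinder $I\times B$ need not have parabolic shape, because any polynomial dependence on $\delta$ will be enough for us.

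\begin{proposition}\label{prop:level}
Suppose that $B\subseteq\Lambda$. Let $u:I\times\Z^d_n\to\R$ be $C^1$ in time, with $\partial_tu=\cL_nu$ and $u\leq M$ on $I\times B$. If $h:=u(t_0,x_0)>0$, then
\[
\max_{t\in I}\,\pi\big(\{x\in B:u(t,x)>0\}\big)\geq c\,\Big(\frac{\delta h}{\cA M}\Big)^{\gamma}.
\]
\end{proposition}

\begin{proof}
If $\delta<2/n$, the point $x_0$ alone has enough mass. Indeed, $\cE(\one_{\{x_0\}})\leq n^2\sigma(x_0)$, so Lemma~\ref{lem:FK} gives $1\leq c\,\cA^2n^2\pi(x_0)^\eps$. Hence $\pi(x_0)\geq c\,(\delta/\cA)^\gamma$, which suffices because $h\leq M$.

Now let $\delta\geq2/n$. Put
\[
\kappa:=\frac{2M}\delta,\qquad \psi(t,x):=\kappa\big(|x-x_0|+t_0-t\big),\qquad v:=u-\psi,
\]
and for $0\leq\ell<h$ let
\[
m(\ell):=\max_{t\in I}\pi\big(\{x\in B:v(t,x)>\ell\}\big).
\]
Since $v\leq u$, it is enough to bound $m(0)$ from below.

\emph{Step 1.} We show that
\begin{equation}\label{eq:rec}
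(\ell'-\ell)^2\,m(\ell')\leq c\,\cA^2\kappa^2\,m(\ell)^{1+\eps},\qquad 0\leq\ell<\ell'<h .
\end{equation}
Let $w_t:=(v(t,\cdot)-\ell)_+\one_B$. The function $t\mapsto\langle w_t,w_t\rangle$ is $C^1$ on $I$. It vanishes at $t_0-\delta$, where $\psi\geq M$, and it is positive at $t_0$. So it attains its maximum at some $s\in(t_0-\delta,t_0]$, and its derivative at $s$ is non-negative. Write $w:=w_s$ and $S:=\{w>0\}$, and evaluate $u,v,\psi$ at time $s$. We have $\partial_tv=\cL_nu+\kappa$ on $B$, so the sign of the derivative means that
\begin{equation}\label{eq:maxtime}
\cE(u,w)\leq\kappa\,\langle1,w\rangle\leq\kappa^2\pi(S),
\end{equation}
where we also used $w\leq M\leq\kappa$.

Since $\psi\geq M$ for $|x-x_0|\geq\delta/2$, and $1/n\leq\delta/2$, every edge meeting $S$ has both endpoints in $B$. The map $z\mapsto(z-\ell)_+$ is non-decreasing and $1$-Lipschitz, so $(\nabla w)^2\leq\nabla v\,\nabla w$ on these edges. On all other edges $\nabla w=0$. Using \eqref{eq:maxtime}, Young's inequality and $|\nabla\psi|\leq\kappa/n$, we find
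\[
\cE(w)\leq\cE(u,w)-\cE(\psi,w)\leq\kappa^2\pi(S)+\frac12\,\cE(w)+\frac{\kappa^2}2\,n^{-d}\sum_{x\in S}\mu_n(x).
\]
Thus $\cE(w)\leq2\kappa^2\sigma(S)$. By Chebyshev's inequality, the choice of $s$ and Lemma~\ref{lem:FK},
\[
(\ell'-\ell)^2\,m(\ell')\leq\max_{t\in I}\langle w_t,w_t\rangle=\langle w,w\rangle\leq c\,\cA^2\kappa^2\,\pi(S)^{1+\eps}.
\]
As $\pi(S)\leq m(\ell)$, this proves \eqref{eq:rec}.

\emph{Step 2.} Let
\[
\lambda:=\inf_{0\leq\ell<h}\frac{m(\ell)}{(h-\ell)^\gamma}.
\]
Since $v(t_0,x_0)=h$, we have $m(\ell)\geq\pi(x_0)$ for every $\ell<h$, so $\lambda>0$. Take $\ell'=(\ell+h)/2$ in \eqref{eq:rec}. The left-hand side is then at least $\lambda\,((h-\ell)/2)^{2+\gamma}$. Because $2+\gamma=\gamma(1+\eps)$, we obtain
\[
\lambda\leq c\,\cA^2\kappa^2\Big(\frac{m(\ell)}{(h-\ell)^\gamma}\Big)^{1+\eps}.
\]
Taking the infimum over $\ell$ gives $1\leq c\,\cA^2\kappa^2\lambda^\eps$. Therefore $m(0)\geq\lambda h^\gamma\geq c\,(h/(\cA\kappa))^\gamma$, which is the claim.
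\end{proof}

\subsection{Bounds on the Heat Kernel and its Energy}\label{sec:bounds}
Here is the first application of Proposition~\ref{prop:level}.

\begin{corollary}\label{cor:upper}
For all $t>0$ and $x\in\Z^d_n$ with $|x|\leq R-1$,
\[
u_n(t,x)\leq c\,\Big(\frac{\cA}{1\wedge t}\Big)^\gamma .
\]
\end{corollary}

\begin{proof}
Fix $T>0$ and let $\phi(t,x):=\min\{1,\,t,\,R-|x|\}$. Choose a point $(t_0,x_0)$ at which $\phi^\gamma u_n$ attains its maximum over the compact set $[0,T]\times\Lambda$. This maximum is positive. Put $h:=u_n(t_0,x_0)$ and $\delta:=\phi(t_0,x_0)/2$. The cylinder $I\times B$ lies in $[0,T]\times\Lambda$, and on it $\phi\geq\delta$, hence $u_n\leq2^\gamma h$. We apply Proposition~\ref{prop:level} to $u_n-h/2$ with $M=2^\gamma h$. Together with Markov's inequality and $\langle u_n(t,\cdot),1\rangle\leq1$, it gives
\[
c\,\Big(\frac\delta\cA\Big)^\gamma\leq\max_{t\in I}\pi\big(\{x\in B:u_n(t,x)>h/2\}\big)\leq\frac2h .
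\]
So $\phi^\gamma u_n\leq(2\delta)^\gamma h\leq c\,\cA^\gamma$ on $[0,T]\times\Lambda$, and $T$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:energy}
For all $t>0$ we have $\cE(u_n(t,\cdot))\leq u_n(t,0)/t$.
\end{lemma}

\begin{proof}
Let $D\subset\Z^d_n$ be finite with $0\in D$, and let $u^D$ be the analogue of $u_n$ for the walk killed on leaving $D$. Let $(\varphi_i)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\cL_n$ in $D$, with eigenvalues $\lambda_i$. Then $u^D(t,x)=\sum_ie^{-\lambda_it}\varphi_i(0)\varphi_i(x)$. Since $\lambda_ie^{-\lambda_it}\leq1/t$,
\[
\cE\big(u^D(t,\cdot)\big)=\sum_i\lambda_ie^{-2\lambda_it}\varphi_i(0)^2\leq\frac{u^D(t,0)}t\leq\frac{u_n(t,0)}t .
\]
As $D\uparrow\Z^d_n$ we have $u^D\uparrow u_n$ pointwise, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{Convergence in $L^1$}
We now suppose that Assumptions~\ref{ass:erg} and~\ref{ass:mom} hold, and write $U_R:=(-R,R)^d$. For $\bP$-a.e.\ $\om$, the conclusion of Theorem~\ref{thm:qfclt} holds and, for every $R\in\N$,
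\begin{equation}\label{eq:erg}
\sup_n\cA_n(R)<\infty,\qquad \theta_n\rightharpoonup\frac1a\quad\text{weakly in }L^r(U_R).
\end{equation}
Both statements in \eqref{eq:erg} follow from the spatial ergodic theorem \cite[Chapter~6]{Kr85}, which gives almost sure convergence of the averages of $F_n$ and $\theta_n$ over every box with rational corners. For the second statement, note that $(\theta_n)$ is bounded in $L^r(U_R)$ by the first, and that the indicators of such boxes span a dense subspace of $L^{r_*}(U_R)$.

Fix such an $\om$ for the rest of this section. By Corollary~\ref{cor:upper} and \eqref{eq:erg},
\begin{equation}\label{eq:locbdd}
(u_n)_{n\in\N}\text{ is uniformly bounded on compact subsets of }(0,\infty)\times\R^d .
\end{equation}

\begin{proposition}\label{prop:L1}
If $R\in\N$ and $s_n\to s>0$, then
\[
\lim_{n\to\infty}\int_{U_R}\big|u_n(s_n,x)-a\,k_s(x)\big|\,\theta_n(x)\,dx=0 .
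\]
\end{proposition}

\begin{proof}
The step functions $f_n:=u_n(s_n,\cdot)$ are uniformly bounded on $U_R$ by \eqref{eq:locbdd}. By the Cauchy--Schwarz inequality, the total variation of $f_n$ in $U_R$ is at most
\[
n^{1-d}\sum_{e\subset\Lambda_n(R)}|\nabla f_n(e)|\leq\Big(n^{-d}\sum_{x\in\Lambda_n(R)}\nu_n(x)\Big)^{1/2}\cE(f_n)^{1/2}.
\]
This is bounded in $n$ by \eqref{eq:erg}, Lemma~\ref{lem:energy} and \eqref{eq:locbdd}. Bounded subsets of $BV(U_R)$ are relatively compact in $L^1(U_R)$ \cite[Section~5.2.3]{EG15}. Hence $(f_n)$ is relatively compact in $L^1(U_R)$ and, being uniformly bounded, also in $L^{r_*}(U_R)$.

Let $f$ be the limit in $L^{r_*}(U_R)$ of a subsequence, and let $g\in C_c(U_R)$. By the weak convergence in \eqref{eq:erg}, along this subsequence
\[
E^\om_0\big[g(X^{(n)}_{s_n})\big]=\int_{\R^d}g\big(\floor{nx}/n\big)\,f_n(x)\,\theta_n(x)\,dx\;\longrightarrow\;\frac1a\int_{U_R}g\,f\,dx .
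\]
By Theorem~\ref{thm:qfclt} and the continuity of Brownian paths, the left-hand side tends to $\int g\,k_s\,dx$. So $f=a\,k_s$, and the whole sequence $(f_n)$ converges to $a\,k_s$ in $L^{r_*}(U_R)$. The claim follows from H\"older's inequality, since $(\theta_n)$ is bounded in $L^r(U_R)$.
\end{proof}

\subsection{Proof of the Local Limit Theorem}\label{sec:proof}
It remains to apply Proposition~\ref{prop:level} a second time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:Zn} fails, and fix an integer $R>K+2$. By compactness and the continuity of $k$, there are $\eta>0$ and, along a subsequence, points $(t_n,x_n)\in[T_1,T_2]\times\Z^d_n$ converging to some $(t,x)$ with $|x|\leq K$, such that
\[
\pm\big(u_n(t_n,x_n)-b\big)\geq3\eta,\qquad\text{where } b:=a\,k_t(x).
\]
We may take the sign to be the same for all $n$. Choose $0<\delta\leq\min\{1,T_1/4\}$ so small that
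\begin{equation}\label{eq:cont}
|a\,k_s(y)-b|\leq\eta\qquad\text{whenever }|s-t|\leq\delta\text{ and }|y-x|\leq2\delta .
\end{equation}

The function $\pm(u_n-b)-2\eta$ solves the heat equation and is at least $\eta$ at $(t_n,x_n)$. By \eqref{eq:locbdd}, it is bounded on $[t_n-\delta,t_n]\times B(x_n,\delta)$ uniformly in $n$. So Proposition~\ref{prop:level} and \eqref{eq:erg} provide, for large $n$, times $s_n\in[t_n-\delta,t_n]$ and sets $S_n\subseteq B(x_n,\delta)$ such that
\[
|u_n(s_n,\cdot)-b|>2\eta\ \text{ on }S_n\qquad\text{and}\qquad\liminf_{n}\pi_n(S_n)>0 .
\]
Passing to a further subsequence, we may assume that $s_n\to s\in[t-\delta,t]$. For large $n$, the cells of the points of $S_n$ lie within distance $2\delta$ of $x$. Hence \eqref{eq:cont} gives
\[
\int_{U_R}\big|u_n(s_n,y)-a\,k_s(y)\big|\,\theta_n(y)\,dy\geq\eta\,\pi_n(S_n),
\]
which contradicts Proposition~\ref{prop:L1}.
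\end{proof}

\section{Annealed Local Limit Theorem}\label{sec:annealed}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Since $\gamma>1$, Assumption~\ref{ass:mom} holds, so $Z_n\to0$ almost surely by Theorem~\ref{thm:main}. Fix an integer $R>K+2$. By Corollary~\ref{cor:upper} and Jensen's inequality, there are deterministic constants $C,C'$, independent of $n$, such that
\[
Z_n\leq C\,\cA_n(R)^\gamma\leq C'\Big(1+\frac1{\#\Lambda_n(R)}\sum_{x\in\Lambda_n(R)}F_n(x)^\gamma\Big).
\]
Averages of identically distributed integrable random variables form a uniformly integrable family. Thus $(Z_n)$ is uniformly integrable, and $\E[Z_n]\to0$.
\end{proof}

\end{document}
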